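\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\HH{\mathrm{H}}
\def\dd{\mathrm{d}}
\def\ff{\mathcal{F}}

\begin{document}

\title{Topology of the theta divisor and hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ample divisor on a complex abelian variety of dimension $g$ has middle Betti number at least $\binom{2g}{g-1}$. We prove that equality holds exactly for the theta divisors of products of hyperelliptic jacobians. One Betti number thus solves the hyperelliptic Schottky problem. When the Hodge group is the full symplectic group, we show that the Euler characteristic of every divisor is at least the $g$-th Catalan number in absolute value, with equality exactly for hyperelliptic theta divisors.
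\end{abstract}

\maketitle

\section{Introduction}

Let $A=\cc^g/(\zz^g+\tau\zz^g)$ be a principally polarised abelian variety (ppav) of dimension $g\geq 2$, with Riemann theta function $\theta$ and theta divisor $\Theta$. Put $\partial_i=\partial/\partial z_i$ and
\[ \zeta_j=-\partial_j\log\theta \, , \qquad \wp_{ij}=\partial_i\zeta_j \, . \]
The $\wp_{ij}$ are regular functions on the affine variety $A\setminus\Theta$. The restriction of $\theta^{g+1}\det(\wp_{ij})$ to $\Theta$ is, up to sign, the form $\eta$ of de Jong \cite{dj}, which cuts out the ramification of the Gauss map. The minors of $(\wp_{ij})$ also have a topological meaning: they span the image of $\HH^g(A)$ in $\HH^g(A\setminus\Theta)$.

For a hyperelliptic jacobian this image is everything. This was conjectured by Nakayashiki and Smirnov \cite{ns} and proved by Nakayashiki \cite{na}; see also \cite{bb}. For smooth $\Theta$ the cokernel is, up to a Tate twist, the primal cohomology of Izadi and van Straten \cite{is}. It has dimension $g!-c_g$, where
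\[ c_g=\frac{1}{g+1}\binom{2g}{g}=\binom{2g-2}{g-1}-\binom{2g-2}{g-3} \]
is the Catalan number.

It is natural to ask whether a numerical invariant of $\Theta$ can single out the hyperelliptic jacobians. Codogni, Grushevsky and Sernesi \cite{cgs} studied the degree of the Gauss map from this point of view. Codogni and Kr\"amer \cite{ck} showed that the hyperelliptic locus is an irreducible component of the locus defined by this degree. The Euler characteristic is a close relative, since by \cite{fk} the number $(-1)^{g-1}\chi(\Theta)$ is the degree of the Gauss map plus non-negative contributions from the singularities.

In this note we obtain two numerical characterisations in which no further components appear. We do not even assume that the polarisation is principal. For every reduced ample divisor $D$ on an abelian variety $A$ we show that
\[ b_{g-1}(D)=\binom{2g}{g-1} \]
holds if and only if $(A,D)$ is a product of hyperelliptic jacobians with a theta divisor (Theorem \ref{betti}). This is the converse of Nakayashiki's theorem. If the Hodge group of $A$ is the full symplectic group, we prove the inequality
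\[ (-1)^{g-1}\chi(D)\geq c_g \]
for arbitrarily singular $D$, with equality exactly for hyperelliptic theta divisors (Theorem \ref{euler}). Examples show that this inequality fails for some indecomposable ppav's in each dimension $g\geq 6$. We do not settle whether it holds on all simple abelian varieties, nor the corresponding question for the degree of the Gauss map.

The deepest ingredients are two recent theorems, found independently by Meng and Popa \cite{mp} and by Huang and Jiang \cite{hj}. They are recalled in Theorem \ref{input}. We use them to compute one piece of the Hodge filtration on $\HH^g(A\setminus\Theta)$ for every irreducible $\Theta$. The bound on the Euler characteristic comes from a separate argument with weights.

Throughout, curves of genus one and two count as hyperelliptic. Cohomology has complex coefficients unless stated otherwise, and $\dd z=\dd z_1\wedge\ldots\wedge\dd z_g$.

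\section{The Hodge filtration on abelian functions} \label{hodge}

Let $A$ be a complex abelian variety of dimension $g\geq 2$ and $D$ a reduced ample divisor on it. The complement $U=A\setminus D$ is affine. We put
\[ Q=\mathrm{coker}\left(\HH^g(A)\to\HH^g(U)\right) \, , \]
with its mixed Hodge structure.

\begin{lem} \label{lefschetz}
We have $b_{g-1}(D)=\binom{2g}{g-1}+\dim Q$.
\end{lem}
\begin{proof}
As $U$ is smooth and affine, $\HH_c^{g-1}(U)$ vanishes. The sequence
\[ 0\to\HH^{g-1}(A)\to\HH^{g-1}(D)\to\HH^g_c(U)\to\HH^g(A) \]
is therefore exact. Its last map is Poincar\'e dual to $\HH^g(A)\to\HH^g(U)$.
\end{proof}

The sheaf $O_A(*D)$ carries Saito's Hodge filtration \cite{sa}. Following Musta\c{t}\u{a} and Popa \cite{mup} we write its terms as
\[ \ff_k=I_k\otimes O_A((k+1)D) \qquad (k\geq 0) \, , \]
and put $\ff_k=0$ for $k<0$. The $I_k$ are ideal sheaves, trivial outside the singular locus of $D$. We have $O_A\subseteq\ff_0$ and $\partial_i\ff_k\subseteq\ff_{k+1}$. We need two further facts.
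\begin{itemize}
\item[(a)] The subcomplex of $\Omega_A^\bullet(*D)$ with term $\Omega_A^j\otimes\ff_{j-p}$ in degree $j$ has $i$-th hypercohomology mapping isomorphically onto $F^p\HH^i(U)$; see \cite{sa}, \cite{mup}.
\item[(b)] We have $\HH^i(A,\ff_k\otimes\alpha)=0$ for all $i>0$, all $k$ and all $\alpha$ in $\mathrm{Pic}^0A$; see \cite{mup}, Theorem 28.2.
\end{itemize}
Write $R_k=\HH^0(A,\ff_k)$. By (a) and (b) the map $f\mapsto[f\,\dd z]$ gives isomorphisms
\begin{equation} \label{top}
R_0\cong F^g\HH^g(U) \, , \qquad R_1\Big/\sum_i\partial_iR_0\cong F^{g-1}\HH^g(U) \, .
\end{equation}
Morphisms of mixed Hodge structures are strict, so $F^pQ$ is the quotient of $F^p\HH^g(U)$ by the image of $F^p\HH^g(A)$.

The proof of the next lemma follows an idea of Hacon \cite{ha}.

\begin{lem} \label{principal}
We have $\dim F^gQ=\dim R_0-1$. This number is zero if and only if $D$ defines a principal polarisation, and in that case $\ff_0=O_A(D)$.
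\end{lem}
\begin{proof}
The formula follows from (\ref{top}), since $F^g\HH^g(A)$ is spanned by $\dd z$. If $D$ is principal then $R_0\subseteq\HH^0(A,O_A(D))=\cc$.

Now assume that $\dim R_0=1$. By (b) the Fourier--Mukai transform of $\ff_0$ is a line bundle $M$ on the dual abelian variety. By Mukai's inversion theorem \cite{mu} the transform of $M$ is $(-1)^*\ff_0[-g]$. Comparing ranks gives $\chi(M)=(-1)^g$. Thus $M$ is non-degenerate, and by the index theorem its transform is locally free. So $\ff_0$ is a line bundle. It agrees with $O_A(D)$ outside a set of codimension two, hence everywhere. It follows that $h^0(O_A(D))=1$.
\end{proof}

For the rest of this section $D=\Theta$ is the theta divisor of an indecomposable ppav. It is then normal \cite{el}, and its Gauss map is dominant.

\begin{thm}[Meng--Popa, Huang--Jiang] \label{input}
\textup{(i)} Let $Z\subsetneq A$ be a non-empty closed subscheme with $\HH^i(A,I_Z(2\Theta)\otimes\alpha)=0$ for all $i>0$ and all $\alpha$ in $\mathrm{Pic}^0A$. Then $I_Z(\Theta)\otimes\alpha$ has no cohomology at all for $\alpha$ outside a closed subset of codimension at least $\dim Z+1$.

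\textup{(ii)} If $g\geq 3$ and the singular locus of $\Theta$ has dimension $g-3$, then $(A,\Theta)$ is a hyperelliptic jacobian.
\end{thm}

Part (i) is \cite{hj}, Corollary 3.2 and Proposition 4.1; see also the proof of Theorem A of \cite{mp}. Part (ii) is \cite{hj}, Theorem 1.1, and is also proved in \cite{mp}. Both proofs of (ii) build on work of Chen \cite{ch}.

Let $Z$ be the subscheme defined by $I_1$. Let $c$ be its codimension in $A$, with $c=g+1$ if $Z$ is empty. Since $Z$ is supported in the singular locus of $\Theta$ we have $c\geq 3$. We put
\[ e=\sum_{3\leq i<c}\binom{g}{i} \, . \]

\begin{prop} \label{second}
We have $\dim R_1=1+g+\binom{g}{2}+e$ and $\dim F^{g-1}Q=e$. If $e=0$ then $(A,\Theta)$ is a hyperelliptic jacobian.
\end{prop}
\begin{proof}
We first claim that
\begin{equation} \label{chern}
\mathrm{ch}(I_1(\Theta))=\sum_{0\leq i<c}\frac{[\Theta]^i}{i!} \, ;
\end{equation}
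compare \cite{jp} and \cite{hj}, Lemma 3.3. This is clear if $Z$ is empty, and it is always clear for the components $\mathrm{ch}_i$ with $i<c$. If $Z$ is non-empty, then (b) and Theorem \ref{input}(i) show that the Fourier--Mukai transform of $I_1(\Theta)$ is supported in codimension greater than $g-c$. Its components $\mathrm{ch}_j$ with $j\leq g-c$ therefore vanish. The cohomological Fourier transform maps $\HH^{2i}$ isomorphically onto $\HH^{2g-2i}$. Hence $\mathrm{ch}_i(I_1(\Theta))=0$ for $i\geq c$, which proves (\ref{chern}).

From (b), Riemann--Roch and $[\Theta]^g=g!$ we obtain
\[ \dim R_1=\chi(I_1(2\Theta))=\sum_{0\leq i<c}\binom{g}{i}=1+g+\binom{g}{2}+e \, . \]

As $R_0=\cc$, we have $R_1\cong F^{g-1}\HH^g(U)$ by (\ref{top}). Let us find the image of $F^{g-1}\HH^g(A)$ in this space. Write $Y=\mathrm{Im}\,\tau$ and $y=\mathrm{Im}\,z$. By the functional equation of $\theta$, the function $\zeta_j-2\pi\mathrm{i}(Y^{-1}y)_j$ is well defined and smooth on $U$. So $\dd\zeta_j$ is cohomologous on $U$ to the invariant form $2\pi\mathrm{i}\,\dd(Y^{-1}y)_j$. These invariant forms, together with the $\dd z_i$, give a basis of $\HH^1(A)$. The space $F^{g-1}\HH^g(A)$ is spanned by the products of $g$ basis elements containing at least $g-1$ of the $\dd z_i$. Its image is thus spanned by the classes of $\dd z$ and the $\wp_{ij}\,\dd z$.

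Locally $\zeta_j$ is a section of $O_A(\Theta)=\ff_0$, so $\wp_{ij}$ lies in $R_1$. Suppose that $a+\sum_{i\leq j}a_{ij}\wp_{ij}=0$ for constants $a,a_{ij}$. Multiplying by $\theta^2$ and restricting to $\Theta$ gives $\sum a_{ij}\,\partial_i\theta\,\partial_j\theta=0$. As the Gauss map is dominant, all $a_{ij}$ vanish, and then $a=0$. The image therefore has dimension $1+g+\binom{g}{2}$, and $\dim F^{g-1}Q=e$.

Finally, $e=0$ means that $c=3$. For $g\geq 3$ the singular locus of $\Theta$ then has dimension $g-3$, and Theorem \ref{input}(ii) applies. For $g=2$ every indecomposable ppav is a hyperelliptic jacobian.
\end{proof}

\section{Weights and the Euler characteristic} \label{weights}

We return to an arbitrary reduced ample divisor $D$. For $0\leq p\leq g$ put
\[ \chi_p=\sum_i(-1)^{g-i}\dim\mathrm{gr}_F^p\,\HH^i(U) \, . \]
As $\chi(A)=0$ we have $\sum_p\chi_p=(-1)^{g-1}\chi(D)$.

The graded pieces of the filtered complex in (a) for $p=g$ and $p=g-1$ are
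\[ \Omega_A^g\otimes\ff_0 \qquad\textrm{and}\qquad \Omega_A^{g-1}\otimes\ff_0\to\Omega_A^g\otimes\ff_1/\ff_0 \, , \]
both ending in degree $g$. Using (b) we find
\begin{equation} \label{chis}
\chi_g=\dim R_0 \, , \qquad \chi_{g-1}=\dim R_1-(g+1)\dim R_0 \, .
\end{equation}

We shall bound every $\chi_p$ from below. Let $P^i$ be the image of $\HH^i(A)$ in $\HH^i(U)$. It is a pure Hodge structure, and $P=\bigoplus P^i$ is a module over $\HH^*(A)$.

\begin{prop} \label{lower}
There is a non-zero $v$ in $\HH^{0,1}(A)$ such that for all $p$ we have
\[ \chi_p\geq\dim\left(P^{p,g-p}/v\cdot P^{p,g-p-1}\right) \, . \]
\end{prop}
\begin{proof}
Choose a log resolution $X\to A$ of $D$ which is an isomorphism over $U$. Then $E=X\setminus U$ is a simple normal crossings divisor. Let $E^{(r)}$ be the disjoint union of the $r$-fold intersections of its components, with $E^{(0)}=X$. Consider the Gysin complex
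\[ G=\bigoplus_{r\geq 0}G_r \, , \qquad G_r^i=\HH^{i-r}(E^{(r)}) \, . \]
It is a graded commutative differential algebra, whose differential $d\colon G_r^i\to G_{r-1}^{i+1}$ is an alternating sum of Gysin maps. It is the direct sum of the subcomplexes $G(p)$ spanned by the $\HH^{a,b}(E^{(r)})$ with $a+r=p$. By \cite{de}, Section 3.2 we have
\[ \HH^i(G(p),d)\cong\mathrm{gr}_F^p\,\HH^i(U) \, , \qquad G_0^i/dG_1^{i-1}\cong W_i\HH^i(U)=P^i \, . \]
The last equality holds because $A$ is a smooth compactification of $U$.

By Morgan \cite{mo} the algebra $G$ is a model for the de Rham algebra of $U$. The comparison theorem of Dimca and Papadima (\cite{dp}, Theorem B, for local systems of rank one) then gives
\[ \dim\HH^i(G,d+v)=\dim\HH^i(U,L_v) \]
for all $i$ and all sufficiently small $v$ in $\HH^1(A)$. Here $v$ acts on $G$ by multiplication, and $L_v$ is the local system with monodromy $\exp(v)$.

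The inclusion $j\colon U\to A$ is affine, so $Rj_*\cc[g]$ is a perverse sheaf. By \cite{kw}, Theorem 1.1 we have $\HH^i(U,L)=0$ for $i\neq g$, whenever $L$ lies outside a certain finite union of translates of proper algebraic subtori of $\mathrm{Hom}(\pi_1(A),\cc^*)$. The tangent space of such a subtorus is a proper subspace of $\HH^1(A)$ defined over $\qq$, so it does not contain $\HH^{0,1}(A)$. We can therefore choose a small non-zero $v$ in $\HH^{0,1}(A)$ such that $(G,d+v)$ has cohomology only in degree $g$. Multiplication by this $v$ preserves each $G_r$ and each $G(p)$. The Euler characteristic of $G(p)$ does not depend on the differential, and hence
\[ \chi_p=\dim\HH^g(G(p),d+v) \, . \]

Write an element of $G$ as $x=\sum x_r$ with $x_r$ in $G_r$. The component of $(d+v)x$ in $G_0$ is $dx_1+vx_0$. Thus $x\mapsto x_0$ induces a map
\[ \HH^g(G(p),d+v)\longrightarrow P^{p,g-p}/v\cdot P^{p,g-p-1} \, . \]
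It remains to see that this map is onto.

Let $x_0$ in $G(p)\cap G_0^g$ be given. The element $vx_0$ is $d$-closed of degree $g+1$. As $U$ is affine we have $\HH^{g+1}(G,d)=0$, so there is an $x_1$ in $G(p)\cap G_1^g$ with $dx_1=-vx_0$. Then
\[ d(vx_1)=-v\,dx_1=v^2x_0=0 \, , \]
so there is an $x_2$ in $G(p)\cap G_2^g$ with $dx_2=-vx_1$, and so on. The process ends because $G_r=0$ for $r>g$. The sum $\sum x_r$ is a cocycle for $d+v$ lifting $x_0$.
\end{proof}

For $0\leq p\leq g$ consider the Narayana numbers
\[ n_p=\binom{g-1}{p-1}^2-\binom{g-1}{p-2}\binom{g-1}{p} \, . \]
We have $n_g=1$ and $n_{g-1}=\binom{g}{2}$. Vandermonde's identity gives $\sum_pn_p=c_g$.

\begin{cor} \label{narayana}
Assume that the kernel of $\HH^g(A)\to\HH^g(U)$ equals $[D]\cdot\HH^{g-2}(A)$. Then $\chi_p\geq n_p$ for all $p$.
\end{cor}
\begin{proof}
Choose linear coordinates in which $[D]$ is a multiple of $\sum\dd z_i\wedge\dd\bar z_i$ and $v$ is a multiple of $\dd\bar z_1$. Let $\Lambda$ be the exterior algebra on the $\dd z_i,\dd\bar z_i$ with $i\geq 2$, and put $\omega=\sum_{i\geq 2}\dd z_i\wedge\dd\bar z_i$. By assumption $P^g/vP^{g-1}$ is the part of degree $g$ of
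\[ \HH^*(A)/([D],v)=(\Lambda/\omega\Lambda)\oplus\dd z_1\wedge(\Lambda/\omega\Lambda) \, . \]
By hard Lefschetz $\Lambda/\omega\Lambda$ vanishes in degree $g$, and its part of type $(p-1,g-p)$ has dimension
\[ \dim\Lambda^{p-1,g-p}-\dim\Lambda^{p-2,g-p-1}=n_p \, . \]
Now apply Proposition \ref{lower}.
\end{proof}

\section{Main results}

We first recall what happens for hyperelliptic jacobians. The next lemma is known \cite{bb}, \cite{na}; we include a short proof.

\begin{lem} \label{hyper}
Let $C$ be a hyperelliptic curve of genus $g$ with jacobian $J$. For $0\leq n\leq g-1$ let $W_n\subset J$ be the image of the symmetric power $C^{(n)}$. Then $\HH^*(J)\to\HH^*(W_n)$ is onto, and
\[ b_n(W_n)=\binom{2g}{n} \, , \qquad (-1)^n\chi(W_n)=\binom{2g-2}{n}-\binom{2g-2}{n-2} \, . \]
\end{lem}
\begin{proof}
We use induction on $n$, the cases $n\leq 1$ being clear. The fibres of $\Sigma\colon C^{(n)}\to W_n$ are projective spaces. Those of dimension at least $r$ lie over a translate of $W_{n-2r}$. The class $x$ of a divisor $C^{(n-1)}\subset C^{(n)}$ restricts to the hyperplane class on each fibre. So $x^r$ identifies $R^{2r}\Sigma_*\cc$ with the constant sheaf on that translate.

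By induction the rows with $r>0$ in the Leray spectral sequence are spanned by global classes in $x^r\HH^*(J)$. Hence the sequence degenerates, and
\[ b_k(W_n)=b_k(C^{(n)})-b_{k-2}(C^{(n-2)}) \, . \]
Macdonald \cite{ma} gives $\chi(C^{(n)})=(-1)^n\binom{2g-2}{n}$, and $b_k(C^{(n)})=\sum_{r\geq 0}\binom{2g}{k-2r}$ for $k\leq n$. We obtain the formula for $\chi(W_n)$, as well as $b_k(W_n)=b_{2n-k}(W_n)=\binom{2g}{k}$ for $k\leq n$.

By Poincar\'e's formula and hard Lefschetz, the pairing between $\HH^k(J)$ and $\HH^{2n-k}(J)$ given by integration over $W_n$ has rank $\binom{2g}{k}$. The restriction map is therefore onto in both degrees.
\end{proof}

\begin{thm} \label{betti}
Let $D$ be a reduced ample divisor on a complex abelian variety $A$ of dimension $g\geq 2$. The following are equivalent:
\begin{itemize}
\item[(i)] $b_{g-1}(D)=\binom{2g}{g-1}$;
\item[(ii)] the map $\HH^g(A)\to\HH^g(A\setminus D)$ is onto;
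\item[(iii)] $F^{g-1}Q=0$;
\item[(iv)] $D$ defines a principal polarisation, and $(A,D)$ is a product of hyperelliptic jacobians.
\end{itemize}
If $D$ is the theta divisor of an indecomposable ppav that is not a hyperelliptic jacobian, then $b_{g-1}(D)\geq\binom{2g}{g-1}+\binom{g}{3}$.
\end{thm}
\begin{proof}
By Lemma \ref{lefschetz} conditions (i) and (ii) are equivalent, and they imply (iii). By Lemma \ref{principal} condition (iii) implies that $D$ is principal. So we may assume that $(A,D)$ is a product of indecomposable ppav's $(A_k,\Theta_k)$ of dimensions $g_k$.

Then $U$ is the product of the affine varieties $U_k=A_k\setminus\Theta_k$, and
\[ \HH^g(U)=\bigotimes_k\HH^{g_k}(U_k) \, . \]
The image of $\HH^g(A)$ is the tensor product of the images of the $\HH^{g_k}(A_k)$. For an elliptic factor the map $\HH^1(A_k)\to\HH^1(U_k)$ is an isomorphism. For a hyperelliptic factor of higher dimension the restriction map is onto, by Lemmas \ref{lefschetz} and \ref{hyper}. This shows that (iv) implies (ii).

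Now suppose that a factor, say the first, is not a hyperelliptic jacobian. By Proposition \ref{second} there is a class in $F^{g_1-1}\HH^{g_1}(U_1)$ that does not come from $A_1$. Tensor it with the classes of the invariant volume forms on the other $U_k$, which are non-zero. We get a class in $F^{g-1}\HH^g(U)$ that does not come from $A$. So (iii) implies (iv).

In the situation of the last statement, Proposition \ref{second} gives $e\neq 0$. Hence $\dim Q\geq e\geq\binom{g}{3}$.
\end{proof}

\begin{cor}
Let $(A,\Theta)$ be a ppav and let $R$ be the ring of regular functions on $A\setminus\Theta$. The vector space $R$ is spanned by $1$, the minors of $(\wp_{ij})$ and the derivatives $\partial_if$ with $f$ in $R$ if and only if $(A,\Theta)$ is a product of hyperelliptic jacobians.
\end{cor}
\begin{proof}
The algebraic de Rham theorem gives $\HH^g(U)\cong R/\sum\partial_iR$. As in the proof of Proposition \ref{second}, the image of $\HH^g(A)$ is spanned by the $g$-fold products of the $\dd z_i$ and the $\dd\zeta_j$. The coefficients of these products are, up to sign, $1$ and the minors of $(\wp_{ij})$.
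\end{proof}

Call $A$ \emph{Hodge generic} if its Hodge group is the full symplectic group of a polarisation.

\begin{thm} \label{euler}
Let $A$ be a Hodge generic abelian variety of dimension $g\geq 2$, and let $D$ be a non-zero reduced effective divisor on $A$. Then
\[ (-1)^{g-1}\chi(D)\geq\frac{1}{g+1}\binom{2g}{g} \, . \]
Equality holds if and only if $D$ defines a principal polarisation and $(A,D)$ is a hyperelliptic jacobian.
\end{thm}
\begin{proof}
The abelian variety $A$ is simple of Picard number one, so $D$ is ample. The rational Hodge structure $\HH^g(A)/[D]\cdot\HH^{g-2}(A)$ is irreducible, being a fundamental representation of the symplectic group. Its map to $\HH^g(U)$ is non-zero, since $[\dd z]\neq 0$ by (\ref{top}). This map is therefore injective, and Corollary \ref{narayana} gives
\[ (-1)^{g-1}\chi(D)=\sum_p\chi_p\geq\sum_pn_p=c_g \, . \]

Assume that equality holds. Then $\chi_p=n_p$ for all $p$. For $p=g$ this says that $\dim R_0=1$, by (\ref{chis}). So $D$ is a theta divisor by Lemma \ref{principal}, and $(A,D)$ is indecomposable because $A$ is simple. For $p=g-1$ we get from (\ref{chis}) and Proposition \ref{second} that
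\[ \binom{g}{2}=\chi_{g-1}=\binom{g}{2}+e \, . \]
Thus $e=0$, and $(A,D)$ is a hyperelliptic jacobian. The converse is Lemma \ref{hyper} with $n=g-1$.
\end{proof}

\begin{remark}
Theorem \ref{euler} does not extend to all indecomposable ppav's. Let $a_1,\ldots,a_g$ be algebraically independent complex numbers. Let $u_i=x_i/y_i\colon E_i\to\pp^1$ be the double cover branched over $B_i=\{\pm a_i,\pm a_i^{-1}\}$, where $x_i,y_i$ are sections of a line bundle $L_i$ of degree two. The elliptic curves $E_i$ are pairwise non-isogenous. Two generators of $E_i[2]$ lift to $L_i$ so as to act by $(x_i,y_i)\mapsto(x_i,-y_i)$ and $(x_i,y_i)\mapsto(y_i,x_i)$.

The even sign changes and the simultaneous interchange generate a commutative group of order $2^g$. It acts freely on $\prod E_i$ and fixes the section $s=\prod x_i+\prod y_i$ of $L_1\boxtimes\cdots\boxtimes L_g$. Hence $s$ descends to the theta function of a ppav $(A,\Theta)$. A decomposition of this ppav would factor $s$ according to a partition of $\{1,\ldots,g\}$ into two parts. As $s$ has rank two for every such partition, $(A,\Theta)$ is indecomposable.

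By inclusion and exclusion, the locus $\prod x_i=\prod y_i=0$ has Euler characteristic $(-4)^g-2(-2)^g$. The rest of the divisor of $s$ lies over the subset $\prod u_i=-1$ of $(\cc^*)^g$, with fibres of cardinality $\prod(2-1_{B_i}(u_i))$. Expand this product and integrate against the Euler characteristic. Only the terms with exactly $g-1$ indicator functions contribute, and they give $2g(-4)^{g-1}$. Dividing the total by $2^g$ we find
\[ (-1)^{g-1}\chi(\Theta)=(g-2)2^{g-1}+2 \, . \]
This is smaller than $c_g$ for every $g\geq 6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bb} P. Bressler, J.-L. Brylinski, \emph{On the singularities of theta divisors on Jacobians}. J. Algebraic Geom. 7 (1998).

\bibitem{ch} Y. Chen, \emph{Generic vanishing subschemes of codimension three}. arXiv:2609.15391.

\bibitem{cgs} G. Codogni, S. Grushevsky, E. Sernesi, \emph{The degree of the Gauss map of the theta divisor}. Algebra Number Theory 11 (2017).

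\bibitem{ck} G. Codogni, T. Kr\"amer, \emph{Semicontinuity of Gauss maps and the Schottky problem}. Math. Ann. 382 (2022).

\bibitem{de} P. Deligne, \emph{Th\'eorie de Hodge II}. Publ. Math. IH\'ES 40 (1971).

\bibitem{dp} A. Dimca, S. Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}. Commun. Contemp. Math. 16 (2014).

\bibitem{el} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}. J. Amer. Math. Soc. 10 (1997).

\bibitem{fk} J. Franecki, M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}. Duke Math. J. 104 (2000).

\bibitem{ha} C. Hacon, \emph{Fourier transforms, generic vanishing theorems and polarizations of abelian varieties}. Math. Z. 235 (2000).

\bibitem{hj} S. Huang, Z. Jiang, \emph{GV-subschemes and hyperelliptic Jacobians}. arXiv:2611.15799.

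\bibitem{is} E. Izadi, D. van Straten, \emph{The intermediate Jacobians of the theta divisors of four-dimensional principally polarized abelian varieties}. J. Algebraic Geom. 4 (1995).

\bibitem{jp} Z. Jiang, G. Pareschi, \emph{Cohomological rank functions on abelian varieties}. Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{dj} R. de Jong, \emph{Gauss map on the theta divisor and Green's functions}. arXiv preprint, May 2007.

\bibitem{kw} T. Kr\"amer, R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}. J. Algebraic Geom. 24 (2015).

\bibitem{ma} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}. Topology 1 (1962).

\bibitem{mp} F. Meng, M. Popa, \emph{Generic vanishing and singularities of theta divisors}. arXiv:2611.24361.

\bibitem{mo} J. Morgan, \emph{The algebraic topology of smooth algebraic varieties}. Publ. Math. IH\'ES 48 (1978).

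\bibitem{mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}. Nagoya Math. J. 81 (1981).

\bibitem{mup} M. Musta\c{t}\u{a}, M. Popa, \emph{Hodge ideals}. Mem. Amer. Math. Soc. 262 (2019).

\bibitem{na} A. Nakayashiki, \emph{On the cohomology of theta divisors of hyperelliptic Jacobians}. Contemp. Math. 309 (2002).

\bibitem{ns} A. Nakayashiki, F. Smirnov, \emph{Cohomologies of affine hyperelliptic Jacobi varieties and integrable systems}. Comm. Math. Phys. 217 (2001).

\bibitem{sa} M. Saito, \emph{Mixed Hodge modules}. Publ. RIMS 26 (1990).

\end{thebibliography}

\end{document}
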